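\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Hitchin--Kobayashi for linear algebraic groups]{A Hitchin--Kobayashi correspondence for all connected linear algebraic groups}
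\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study holomorphic principal $H$-bundles on a compact K\"ahler manifold, where $H$ is any connected complex linear algebraic group. We show that a bundle is polystable exactly when it has a canonical metric, and that this metric is unique up to automorphisms. Canonical metrics are the weak coupling limits of solutions of the coupled Hermitian Yang--Mills--Hodge equations of Garc\'ia-Prada and Ruiz-Cases. This gives an affirmative answer to their question about non-reductive structure groups, which they had answered for parabolic subgroups. We also show why a limit is taken: at fixed coupling, uniqueness already fails for the Heisenberg group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{metric} on a holomorphic principal $H$-bundle is a smooth reduction of its structure group to a maximal compact subgroup of $H$. A \emph{Hitchin--Kobayashi correspondence} singles out, by an equation, a preferred metric on each bundle that satisfies an algebraic stability condition. Such correspondences are well understood when $H$ is reductive. In this paper $H$ may have an arbitrary unipotent radical.

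The finite dimensional model is the theorem of Kempf and Ness \cite{KN}, in the form given by King \cite{King}. An orbit of a reductive group in a vector space meets a central level set of the moment map exactly when it is polystable, and it then does so in one orbit of the compact group. The proof rests on convexity, which is lost for non-reductive groups. B\'erczi and Kirwan \cite{BK} recover a moment map description for groups with graded unipotent radical, under hypotheses on the linearization and the stabilizers.

In infinite dimensions, the correspondence is due to Donaldson \cite{Do} and Uhlenbeck--Yau \cite{UY} for vector bundles, and to Ramanathan--Subramanian \cite{RS} and Anchouche--Biswas \cite{AB} for reductive groups. The first non-reductive cases were extensions \cite{BG,DUW} and filtrations \cite{AG} of vector bundles. Garc\'ia-Prada and Ruiz-Cases ask whether there is a meaningful correspondence for a general linear algebraic group \cite[Question 1.1]{GR}. They propose three equations, and answer the question when $H$ is a parabolic subgroup of a reductive group. Their proof uses the theorems of Mundet i Riera \cite{Mu} and L\"ubke--Teleman \cite{LT} on vortex equations.

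Here is our setting. Let $X$ be a compact connected K\"ahler manifold of volume one. Let $H=L\ltimes U$ be a connected complex linear algebraic group with unipotent radical $U$, and let $K\subset L$ be a maximal compact subgroup. Write
$$U=U_1\supset U_2\supset\dots\supset U_{s+1}=1$$
for the lower central series. Fix a $K$-invariant Hermitian product on $\f u$, and let $\f v_k$ be the orthogonal complement of $\f u_{k+1}$ in $\f u_k$. Fix also an $L$-invariant symmetric bilinear form $(\cdot,\cdot)$ on $\f l$ that is positive definite on $\f p:=i\f k$.

A holomorphic $H$-bundle $E$ has quotients $E_k:=E/U_{k+1}$, with structure groups $H_k:=H/U_{k+1}$. Thus $E_s=E$, and $E_0$ is an $L$-bundle, the \emph{Levi quotient}. Let $V_k$ be the vector bundle associated to $E_0$ with fibre $\f v_k$. The lifts of $E_{k-1}$ to $H_k$ form an affine space over $H^1(X,V_k)$, on which $\Aut(E_{k-1})$ acts. A one-parameter subgroup $\lambda:\C^*\to\Aut(E_{k-1})$ \emph{degenerates} $E_k$ if
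$$E_k^\lambda:=\lim_{t\to0}\lambda(t)\cdot[E_k]$$
exists in this affine space.

The stability parameter is a tuple $\theta=(\theta_1,\dots,\theta_s)$ of rational characters of $H$. We use the same symbols for their differentials, and for the central elements of $\f p$ that represent them. The weight $\theta_k(\lambda)$ is defined by $\theta_k(\lambda(t))=t^{\theta_k(\lambda)}$.

\begin{definition}\label{def:stable}
The bundle $E$ is \emph{$\theta$-polystable} if $E_0$ is polystable in the usual sense \cite{AB}, and the following holds for $k=1,\dots,s$.
\begin{enumerate}
\item[$(S_k)$] If $\lambda:\C^*\to\Aut(E_{k-1})$ degenerates $E_k$, then $\theta_k(\lambda)\ge0$. If moreover $\theta_k(\lambda)=0$, then $E_k^\lambda\cong E_k$ as $H_k$-bundles.
\end{enumerate}
\end{definition}

A metric writes the holomorphic structure of $E$ as $\db_A+\Phi$. Here $A$ is a $K$-connection, and $\Phi=\Phi_1+\dots+\Phi_s$ is a $(0,1)$-form whose component $\Phi_k$ has values in $\f v_k$. Let $c\in\f p$ be the central Hermitian--Einstein constant of $E_0$, which is fixed by the topology. We call the metric \emph{canonical} if
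\begin{equation}\label{eq:can}
\begin{gathered}
i\Lambda F_A=c,\qquad \db_A^*\Phi=0,\\
\re\lan[\zeta,\Phi]_k,\Phi_k\ran_{L^2}=\re\theta_k(\zeta)\quad\text{for all }\zeta\in H^0(X,\ad E_{k-1}),\ 1\le k\le s.
\end{gathered}
\end{equation}
In the second line, $\zeta$ is regarded as a section with values in $\f l\oplus\f v_1\oplus\dots\oplus\f v_{k-1}$, and the subscript $k$ denotes the $\f v_k$-component. This line consists of finitely many conditions.

\begin{theorem}\label{thm:main}{\rm(Hitchin--Kobayashi correspondence)}
A holomorphic $H$-bundle $E$ has a canonical metric if and only if it is $\theta$-polystable. Any two canonical metrics on $E$ differ by an automorphism of $E$.
\end{theorem}

Hence isomorphism classes of $\theta$-polystable bundles are in bijection with unitary gauge equivalence classes of integrable solutions of \eqref{eq:can}. The next result shows that stability is not vacuous for any $H$.

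\begin{theorem}\label{thm:cover}{\rm(Bundles with stable Levi quotient)}
If $E_0$ is stable, then $E$ is $\theta$-polystable for some $\theta$. If $H$ is unipotent, then every $H$-bundle has a canonical metric.
\end{theorem}

For $U=1$, Theorem \ref{thm:main} is the classical correspondence, and for $H=(\C,+)$ it is the Hodge theorem. For the Heisenberg group on a Riemann surface, it represents every bundle by a unique triple of harmonic forms $(a,b,\gamma)$ with $\gamma$ orthogonal to $a$ and $b$. For an extension of two stable vector bundles, and $\theta_1$ of the appropriate sign, polystability says that the extension does not split.

The system \eqref{eq:can} is the limit of an elliptic system. For $\eps>0$, multiply the Hermitian product on $\f v_k$ by $\eps^k$, and consider
\begin{equation}\label{eq:hymh}
i\Lambda F_A+\sum_k\eps^k\,m(\Phi_k)=c+\sum_k\eps^k\theta_k,\qquad
\db_A^*\Phi+(\ad\Phi)^*\Phi=0.
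\end{equation}
Here $(m(\Phi_k),\xi)=\lan[\xi,\Phi_k],\Phi_k\ran$ for $\xi\in\f p$, and $(\ad\Phi)^*$ is the adjoint of $\nu\mapsto[\Phi,\nu]$ on $\f u$ for the rescaled product. When $\eps=1$ and the products come from a reductive group containing $H$, these are the \emph{coupled Hermitian Yang--Mills--Hodge equations} \cite[(1.4)]{GR}, up to conventions.

\begin{theorem}\label{thm:weak}{\rm(The correspondence at weak coupling)}
\begin{enumerate}
\item[(a)] If $h_0$ is a canonical metric, then for all small $\eps>0$ there are solutions $h_\eps$ of \eqref{eq:hymh} with $h_\eps\to h_0$ in $C^\infty$. Up to automorphisms, $h_\eps$ is the only solution in a fixed $C^\infty$-neighbourhood of $h_0$.
\item[(b)] If $\eps_i\to0$, and solutions of \eqref{eq:hymh} with $\eps=\eps_i$ converge in $C^2$ to a smooth metric $h$, then $h$ is canonical.
\end{enumerate}
Therefore $E$ is $\theta$-polystable if and only if \eqref{eq:hymh} has a family of solutions that converges in $C^\infty$ as $\eps\to0$. Two such families agree up to automorphisms for small $\eps$.
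\end{theorem}

It is natural to hope for a bijection at fixed $\eps$, or for one deduced from the vortex equation as in the parabolic case. Neither is available in general.

\begin{theorem}\label{thm:fail}{\rm(Failure at fixed coupling)}
\begin{enumerate}
\item[(a)] Let $H$ be the group of upper unitriangular $3\times3$ matrices and let $X=\C/(\mathbb Z+i\mathbb Z)$. For every $\eps>0$ there is an $H$-bundle with two solutions of \eqref{eq:hymh} that do not differ by an automorphism.
\item[(b)] Let $U\neq1$, and realize $G/H$ as an orbit in a projective representation of a reductive group $G$. If $E$ gives a solution of the vortex equation \eqref{eq:vortex} with target $G/H$, then $\deg E(\f u)<0$. In particular there are no solutions if $L$ is semisimple or trivial.
\end{enumerate}
\end{theorem}

Our results apply to every $H$, but they concern bundles whose Levi quotient is polystable. For parabolic $H$ they complement the theorem of \cite{GR}, which holds at fixed coupling and also reaches bundles with unstable Levi quotient. We make no claim that canonical metrics vary continuously in families.

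The method is to restore convexity one layer of $U$ at a time. Once the lower layers are normalized, the remaining complex gauge transformations act on the next layer through a reductive group and a group of translations. Hodge theory removes the translations, and the Kempf--Ness theorem handles the rest. The gauge $\db_A^*\Phi=0$ is Kuranishi's (see \cite{GM}), and layer-by-layer quotients by unipotent groups appear in Greuel--Pfister \cite{GP}. Relating a lexicographic stability condition to an equation with a small parameter goes back to Leung \cite{Le}. In Theorem \ref{thm:weak} the linearization degenerates at $s$ different rates. These are separated by the vanishing of a Futaki-type invariant at each level.

Section \ref{sec:prelim} sets up the gauge theory. Section \ref{sec:can} proves Theorems \ref{thm:main} and \ref{thm:cover}, Section \ref{sec:weak} proves Theorem \ref{thm:weak}, and Section \ref{sec:fail} proves Theorem \ref{thm:fail}. A regularity lemma is placed in the appendix.

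\section{Preliminaries}\label{sec:prelim}

\subsection{Linear actions of reductive groups}
Let $C$ be a compact Lie group acting unitarily on a finite dimensional Hermitian space $N$. Let $S=C\exp(i\f c)$ be its complexification, and $\theta$ a rational character of $S$. A vector $n\in N$ is \emph{balanced} if $\lan\sigma n,n\ran=\theta(\sigma)$ for all $\sigma\in i\f c$. The set of balanced vectors is $C$-invariant.

\begin{lemma}\label{lem:king}{\rm(Kempf--Ness, King)}
\begin{enumerate}
\item[(a)] The orbit $Sn$ contains a balanced vector if and only if the following holds. Whenever $\lambda$ is a one-parameter subgroup of $S$ and $\lim_{t\to0}\lambda(t)n$ exists, we have $\theta(\lambda)\ge0$, and the limit lies in $Sn$ if $\theta(\lambda)=0$.
\item[(b)] If $\sigma\in i\f c$, and both $n$ and $e^\sigma n$ are balanced, then $\sigma n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For connected $S$ and integral $\theta$, part (a) is \cite[Propositions 2.5, 2.6 and Theorem 6.1]{King}. Rescaling $n$ allows rational $\theta$. In general $Sn$ is a finite union of $S^\circ$-orbits of equal dimension, permuted transitively by $C$. A limit that lies in $Sn$ therefore lies in $S^\circ n$, and we may replace $S$ by $S^\circ$.

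For (b), the function $\lan\sigma e^{t\sigma}n,e^{t\sigma}n\ran$ has derivative $2|\sigma e^{t\sigma}n|^2$, and it takes equal values at $t=0$ and $t=1$.
\end{proof}

\subsection{The space of holomorphic structures}
Since $H/K$ is contractible, $E$ is smoothly isomorphic to $P\times_KH$ for a $K$-bundle $P$, unique up to isomorphism. For a $K$-module $W$, let $\Om^0(W)$ and $\Om^{0,1}(W)$ denote sections and $(0,1)$-forms with values in $P\times_KW$. Let $\G$ be the group of complex gauge transformations, with values in $H$. Let $\K$ and $\G_U$ be the subgroups with values in $K$ and $U$. Every $g\in\G$ factors uniquely as
\begin{equation}\label{eq:polar}
g=\kappa e^\xi u,\qquad \kappa\in\K,\quad\xi\in\Om^0(\f p),\quad u\in\G_U.
\end{equation}

A \emph{pair} is an operator $D=\db_A+\Phi$, where $A$ is a connection on $P$ and $\Phi\in\Om^{0,1}(\f u)$, such that
$$F_A^{0,2}=0,\qquad\db_A\Phi+\tfrac12[\Phi,\Phi]=0.$$
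Pairs are the holomorphic structures on $P\times_KH$; compare \cite[Corollary 4.19]{GR}. The group $\G$ acts by $g\cdot D=gDg^{-1}$, and its orbits are the isomorphism classes. The infinitesimal action of $\zeta\in\Om^0(\f h)$ is $-D\zeta=-\db_A\zeta-[\Phi,\zeta]$.

If $D$ represents $E$, metrics on $E$ correspond to cosets $\K g$. Two metrics $\K g$ and $\K g'$ differ by an automorphism exactly when $g\cdot D$ and $g'\cdot D$ lie in one $\K$-orbit.

The truncation $D_k:=\db_A+\Phi_1+\dots+\Phi_k$ represents $E_k$. For $0\le k\le s$, put
$$\G_k:=\{g\in\G:(g\cdot D)_k=D_k\},\qquad\f a_k:=\{\zeta\in\Om^0(\f h):D\zeta\in\Om^{0,1}(\f u_{k+1})\},$$
and put $\f a_{-1}:=\Om^0(\f h)$. Then $\G_k$ is the preimage of $\Aut(E_k)$ in $\G$, and $\f a_k$ is its Lie algebra. Further, let
\begin{itemize}
\item $C_k:=\G_k\cap\K$. This is a compact Lie group, because its elements are $A$-parallel. Its complexification $S_k=C_k\exp(i\f c_k)$ lies in $\G_k$.
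\item $\N_k:=\G_k\cap\G_U$ and $\f n_k:=\f a_k\cap\Om^0(\f u)$. We have $\N_k=\exp\f n_k$, because the exponential map of $U/U_{k+1}$ is an $H$-equivariant biholomorphism.
\end{itemize}

\subsection{The equations}
For a pair $D$ and $\zeta\in\Om^0(\f h)$ with $\f l$-component $\zeta_0$, define
\begin{equation}\label{eq:alpha}
\begin{aligned}
\alpha_0(D;\zeta)&:=\re\int_X(i\Lambda F_A-c,\zeta_0),\\
\alpha_k(D;\zeta)&:=-\re\lan(D\zeta)_k,\Phi_k\ran_{L^2}-\re\int_X\theta_k(\zeta),\qquad k\ge1.
\end{aligned}
\end{equation}
The first term of $\alpha_k$ is the derivative of $\frac12\|\Phi_k\|^2$ in the direction $\zeta$. Each $\alpha_k$ is $\K$-invariant, vanishes for $\zeta\in\Om^0(\f k)$, and depends on $D$ only through $D_k$.

Testing against $\Om^0(\f p)$ and $\Om^0(\f u)$ shows that \eqref{eq:hymh} is equivalent to
\begin{equation}\label{eq:weakform}
\sum_{k=0}^s\eps^k\alpha_k(D;\zeta)=0\qquad\text{for all }\zeta\in\Om^0(\f h).
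\end{equation}
For $k\ge1$ we have $\f a_{k-1}\cong H^0(X,\ad E_{k-1})\oplus\Om^0(\f u_k)$, and on the second summand $(D\zeta)_k=\db_A\zeta_k$. So \eqref{eq:can} is equivalent to the conditions
\begin{equation*}
\alpha_k(D;\zeta)=0\qquad\text{for all }\zeta\in\f a_{k-1}\tag{$M_k$}
\end{equation*}
for $k=0,\dots,s$. We say that $D$ is \emph{$k$-canonical} if $(M_0),\dots,(M_k)$ hold. This is a $\K$-invariant condition on $D_k$.

\section{Canonical metrics}\label{sec:can}

Theorem \ref{thm:main} is proved by induction over the layers. The statement that carries the induction is the following.

\begin{proposition}\label{prop:unique}{\rm(Uniqueness at level $k$)}
If $D$ and $g\cdot D$ are both $k$-canonical, then $g\in\K\exp(i\f c_k)\N_k$. Consequently, for a $k$-canonical pair,
\begin{equation}\label{eq:levi}
\G_k=S_k\ltimes\N_k,\qquad\f a_k=\f c_k\oplus i\f c_k\oplus\f n_k.
\end{equation}
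\end{proposition}

The second assertion follows from the first: if $g\in\G_k$, then its unitary factor also fixes $D_k$.

\subsection{The Levi quotient}
By the theorem of Anchouche and Biswas \cite{AB}, a principal bundle with connected reductive structure group on a compact K\"ahler manifold has a Hermitian--Einstein reduction if and only if it is polystable. Hence the orbit of $D$ contains a $0$-canonical pair if and only if $E_0$ is polystable.

\begin{proof}[Proof of Proposition \ref{prop:unique} for $k=0$]
Write $g=\kappa e^\xi u$, and let $A_t$ be the connection of $e^{t\xi}\cdot D$. The K\"ahler identities give $\frac d{dt}i\Lambda F_{A_t}=d_{A_t}^*d_{A_t}\xi$. Therefore
\begin{equation}\label{eq:convex0}
\frac d{dt}\alpha_0(e^{t\xi}\cdot D;\xi)=\|d_{A_t}\xi\|^2.
\end{equation}
The function being differentiated vanishes at $t=0$ and $t=1$. So $d_A\xi=0$, that is, $\xi\in i\f c_0$. Finally $u\in\G_U=\N_0$.
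\end{proof}

\subsection{Adding a layer}\label{subsec:layer}
Let $k\ge1$. Assume that Proposition \ref{prop:unique} holds at level $k-1$, and that $D$ is $(k-1)$-canonical. In this subsection we abbreviate $C_{k-1},S_{k-1},\N_{k-1},\f n_{k-1}$ to $C,S,\N,\f n$.

The component $[\Phi,\Phi]_k$ involves only $\Phi_1,\dots,\Phi_{k-1}$. The integrable extensions of $D_{k-1}$ to level $k$ therefore form the affine space
$$Z:=\{\Psi\in\Om^{0,1}(\f v_k):\db_A\Psi=\db_A\Phi_k\}.$$
The group $\G_{k-1}=S\ltimes\N$ acts on $Z$.

The subgroup $S$ acts linearly, since it fixes $\db_A$ and the splitting $\f u=\bigoplus\f v_j$ is $L$-invariant. For $\nu\in\f n$, the infinitesimal action at $\Psi$ is $-(D\nu)_k$. This does not depend on $\Psi$, because $[\f v_k,\f u]\subset\f u_{k+1}$. Thus $\N$ acts by translations, and these fill out the complex subspace
$$B:=\{(D\nu)_k:\nu\in\f n\},\qquad\im\db_A\subset B\subset\ker\db_A.$$
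The subspace $B$ is $S$-invariant, because $S$ normalizes $\N$.

Let $\mathcal H$ be the space of harmonic $(0,1)$-forms with values in $V_k$. Put $T:=B\cap\mathcal H$, and let $N$ be the orthogonal complement of $T$ in $\mathcal H$. Let $\Phi^0$ be the unique element of $Z$ orthogonal to $\ker\db_A$. Hodge theory gives an orthogonal decomposition
\begin{equation}\label{eq:Z}
Z=\Phi^0+(B\oplus N),\qquad B=\im\db_A\oplus T.
\end{equation}
The compact group $C$ acts unitarily, so it fixes $\Phi^0$ and preserves $T$ and $N$. By complex linearity, the same is true of $S$.

Write $\Phi_k=\Phi^0+b+n$ with $b\in B$ and $n\in N$. The $\G_{k-1}$-orbit of $\Phi_k$ is
\begin{equation}\label{eq:orbit}
\Phi^0+B+Sn.
\end{equation}

\begin{lemma}\label{lem:Mk}
Condition $(M_k)$ holds if and only if $b=0$ and $n$ is balanced for $(C,\theta_k)$.
\end{lemma}

\begin{proof}
We use the decomposition \eqref{eq:levi} of $\f a_{k-1}$. On $\f c$, the form $\alpha_k$ always vanishes. It vanishes on $\f n$ exactly when $\Phi_k\perp B$, that is, when $b=0$. In that case, for $\sigma\in i\f c$,
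\[\alpha_k(D;\sigma)=\lan\sigma\Phi_k,\Phi_k\ran-\theta_k(\sigma)=\lan\sigma n,n\ran-\theta_k(\sigma).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:Sk}
Condition $(S_k)$ holds if and only if $Sn$ contains a balanced vector.
\end{lemma}

\begin{proof}
The affine space of lifts of $E_{k-1}$ is $Z/\im\db_A=\Phi^0+(T\oplus N)$. An isomorphism of $H_k$-bundles between two lifts induces an automorphism of $E_{k-1}$. So, by \eqref{eq:orbit}, the lifts isomorphic to $E_k$ form the set
$$\mathcal O:=\Phi^0+T+Sn.$$

By \eqref{eq:levi}, $\Aut(E_{k-1})=S\ltimes R$, where $R$ is a simply connected nilpotent Lie group. Hence $C$ is a maximal compact subgroup, and every circle in $\Aut(E_{k-1})$ is conjugate into $C$. It follows that every holomorphic one-parameter subgroup is conjugate into $S$. Conjugation does not change its $\theta_k$-weight.

Therefore $(S_k)$ is equivalent to the following. If $\lambda$ is a one-parameter subgroup of $S$, $e\in\mathcal O$, and $\lim\lambda(t)e$ exists, then $\theta_k(\lambda)\ge0$, and the limit lies in $\mathcal O$ in the case of equality.

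Write $e=\Phi^0+\tau+n'$ with $\tau\in T$ and $n'\in Sn$. If $\lim\lambda(t)e$ exists, then so does $\lim\lambda(t)n'$. The first limit lies in $\mathcal O$ exactly when the second lies in $Sn$. Conversely, if $\lim\lambda(t)n'$ exists, then $\lim\lambda(t)e$ exists for $\tau=0$. So $(S_k)$ is the criterion of Lemma \ref{lem:king}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique} at level $k$]
Suppose that $D$ and $g\cdot D$ are $k$-canonical. By the result at level $k-1$, we may assume, after multiplying $g$ on the left by an element of $\K$, that $g=e^\sigma u$ with $\sigma\in i\f c$ and $u\in\N$. Let $u$ act on $Z$ as the translation by $b'\in B$.

By Lemma \ref{lem:Mk}, $\Phi_k=\Phi^0+n$ with $n$ balanced. The $k$-th component of $g\cdot D$ is then $\Phi^0+e^\sigma b'+e^\sigma n$. By Lemma \ref{lem:Mk} again, $b'=0$ and $e^\sigma n$ is balanced. Lemma \ref{lem:king}(b) gives $\sigma n=0$. Hence $u\in\N_k$ and $\sigma\in i\f c_k$.
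\end{proof}

This completes the induction. Proposition \ref{prop:unique}, and with it Lemmas \ref{lem:Mk} and \ref{lem:Sk}, now hold at all levels.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$ be $\theta$-polystable. Its orbit contains a $0$-canonical pair. Suppose it contains a $(k-1)$-canonical pair $D$. By $(S_k)$, Lemmas \ref{lem:Mk} and \ref{lem:Sk}, and \eqref{eq:orbit}, some element of $\G_{k-1}$ carries $D$ to a pair satisfying $(M_k)$. This element does not change $D_{k-1}$, so the new pair is $k$-canonical. After $s$ steps we have a canonical pair.

Conversely, let $D$ be canonical. Then $E_0$ is polystable, and Lemmas \ref{lem:Mk} and \ref{lem:Sk} give $(S_k)$ for every $k$.

Finally, if $D$ and $g\cdot D$ are canonical, then $g\in\K\G_s$ by Proposition \ref{prop:unique}. Since $\G_s=\Aut(E)$, this is the uniqueness statement.
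\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
If $E_0$ is stable, then $H^0(X,\ad E_0)$ is the centre of $\f l$ (see \cite{AB}). So $S_0^\circ$ is the connected centre of $L$.

We choose the $\theta_k$ one after another. Suppose that $\theta_1,\dots,\theta_{k-1}$ have been chosen and that $D$ is $(k-1)$-canonical. Then $S_{k-1}^\circ$ is a central torus in $L$. Take the sum of those weights of this torus that occur in the vector $n$ of Section \ref{subsec:layer}, and extend it to a rational character $\theta_k$ of $L$.

If $\lim\lambda(t)n$ exists, each of these weights is non-negative on $\lambda$. Hence $\theta_k(\lambda)\ge0$, and equality forces $\lambda$ to fix $n$. By Lemmas \ref{lem:king} and \ref{lem:Sk}, $(S_k)$ holds. We may then make $D$ $k$-canonical and continue.

If $H$ is unipotent, then $L$ is trivial and the same argument applies with $\theta=0$.
\end{proof}

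\section{Weak coupling}\label{sec:weak}

Fix a smooth pair $D$ representing $E$, and put
$$\beta_k(g;\zeta):=\alpha_k(g\cdot D;\Ad_g\zeta).$$
By \eqref{eq:weakform}, $g\cdot D$ solves \eqref{eq:hymh} if and only if $\sum_k\eps^k\beta_k(g;\cdot)=0$. The spaces $\f a_k$ below always refer to the fixed pair $D$.

\subsection{Invariants of Futaki type}

\begin{lemma}\label{lem:futaki}
If $\zeta\in\f a_k$, then $\beta_k(g;\zeta)$ is independent of $g$.
\end{lemma}

\begin{proof}
Let $k\ge1$. The form $(g\cdot D)(\Ad_g\zeta)=\Ad_g(D\zeta)$ has values in $\f u_{k+1}$. So the first term of $\alpha_k$ vanishes. The second term is $\Ad$-invariant.

For $k=0$, we may assume that $g$ has values in $L$. Then
$$\Ad_g^{-1}F_{g\cdot A}=F_A+\db_A\gamma,\qquad\gamma=(g^*g)^{-1}\partial_A(g^*g).$$
Since $\db_A\zeta_0=0$, the change in $\beta_0$ is the real part of $\int_Xi\Lambda\db(\gamma,\zeta_0)$. This is zero by Stokes' theorem.
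\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}(b)]
Let $D$ be the pair given by the limit metric. Then $g_i\cdot D$ solves \eqref{eq:hymh} with $\eps=\eps_i$, where $g_i\to1$ in $C^2$.

We prove $(M_k)$ by induction on $k\ge0$. Let $\zeta\in\f a_{k-1}$. For $j<k$ we have $\zeta\in\f a_j\subset\f a_{j-1}$. Lemma \ref{lem:futaki} and $(M_j)$ then give
$$\beta_j(g_i;\zeta)=\alpha_j(D;\zeta)=0.$$
Dividing the equation by $\eps_i^k$, we get $\sum_{j\ge k}\eps_i^{j-k}\beta_j(g_i;\zeta)=0$. In the limit, $\alpha_k(D;\zeta)=0$.
\end{proof}

\subsection{Solutions near a canonical metric}

\begin{proof}[Proof of Theorem \ref{thm:weak}(a)]
Let $D$ be canonical. Lemma \ref{lem:futaki} and $(M_j)$ give
\begin{equation}\label{eq:vanish}
\beta_j(g;\zeta)=0\qquad\text{for all $g$ and all }\zeta\in\f a_j.
\end{equation}
We use this to rescale the equation, and then apply the implicit function theorem at $\eps=0$. Fix an integer $l>\dim_\C X+2$. A superscript $l$ denotes completion in the Sobolev norm with $l$ derivatives in $L^2$.

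\smallskip
{\sc Step 1}: \emph{A slice.}
Let $W_0$ be the orthogonal complement of $i\f c_0$ in $\Om^0(\f p)$. For $k\ge1$, let
$$W_k:=W_k'\oplus\f r_k\oplus\f q_k\subset\f a_{k-1},$$
where the summands are as follows.
\begin{itemize}
\item $W_k'$ is the orthogonal complement of $H^0(X,V_k)$ in $\Om^0(\f v_k)$.
\item $\f r_k\subset\f n_{k-1}$ is mapped isomorphically by $\nu\mapsto(D\nu)_k$ onto the space $T$ of \eqref{eq:Z}.
\item $\f q_k$ is a complement of $i\f c_k$ in $i\f c_{k-1}$.
\end{itemize}
The map $\nu\mapsto(D\nu)_k$ on $\f n_{k-1}$ has kernel $\f n_k$, and it sends $W_k'\oplus\f r_k$ isomorphically onto $B$. Hence $\f n_{k-1}=W_k'\oplus\f r_k\oplus\f n_k$. Putting $W:=\bigoplus_{k=0}^sW_k$ and $\f b:=i\f c_s\oplus\f n_s\subset\f a_s$, we obtain
\begin{equation}\label{eq:slice}
\Om^0(\f h)=\Om^0(\f k)\oplus W\oplus\f b.
\end{equation}
The spaces $W_0$ and $W_k'$ are cut out by finitely many orthogonality conditions, and $\f r_k$, $\f q_k$, $\f b$ are finite dimensional. So \eqref{eq:slice} also holds for the Sobolev completions.

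\smallskip
{\sc Step 2}: \emph{The rescaled equation.}
After an integration by parts, $\beta_j(g;\cdot)$ is the $L^2$-pairing with a section of Sobolev class $l-2$. This section depends smoothly on $g\in\G^l$. We can therefore define a smooth map
$$\mathcal F=(\mathcal F_0,\dots,\mathcal F_s):\R\times W^l\to\bigoplus_kW_k^{l-2}$$
by
$$\re\lan\mathcal F_k(\eps,w),\zeta\ran_{L^2}=\sum_{j\ge k}\eps^{j-k}\beta_j(e^w;\zeta),\qquad\zeta\in W_k.$$
The conditions $(M_k)$ give $\mathcal F(0,0)=0$.

Let $\eps>0$. By \eqref{eq:vanish}, $\mathcal F(\eps,w)=0$ if and only if the form $\sum_j\eps^j\beta_j(e^w;\cdot)$ vanishes on $W$. This form always vanishes on $\f b$, by \eqref{eq:vanish}. It also always vanishes on $\Ad_{e^{-w}}\Om^0(\f k)^l$. For small $w$, these three spaces span $\Om^0(\f h)^l$, by \eqref{eq:slice} and the openness of surjectivity. So for $\eps>0$ and small $w$,
\begin{equation}\label{eq:equiv}
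\mathcal F(\eps,w)=0\quad\Longleftrightarrow\quad e^w\cdot D\text{ solves }\eqref{eq:hymh}.
\end{equation}

\smallskip
{\sc Step 3}: \emph{The linearization is triangular.}
Let $\mathcal L_{kj}$ be the derivative of $\mathcal F_k$ at $(0,0)$ along $W_j$. If $j>k$ and $w\in W_j$, then $g=e^{tw}$ lies in $\G_k$. It fixes $D_k$ and preserves $\f a_{k-1}$. For $\zeta\in W_k$, condition $(M_k)$ gives
$$\beta_k(g;\zeta)=\alpha_k(D;\Ad_g\zeta)=0.$$
Hence $\mathcal L_{kj}=0$ for $j>k$.

\smallskip
{\sc Step 4}: \emph{The diagonal blocks are invertible.}
The block $\mathcal L_{00}$ is $d_A^*d_A$ on $W_0$, which is invertible.

Let $k\ge1$. For $\eta,\eta'\in W_k'$, we read off from \eqref{eq:alpha} that
$$\re\lan\mathcal L_{kk}\eta,\eta'\ran=\re\lan\db_A\eta,\db_A\eta'\ran.$$
The operator $\db_A^*\db_A$ is invertible on $W_k'$, and $W_k'$ has finite codimension in $W_k$. So $\mathcal L_{kk}$ is Fredholm of index zero, and it is enough to show that it is injective.

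Write $w\in W_k^l$ as $\sigma+\nu$, with $\sigma\in\f q_k$ and $\nu\in(W_k')^l\oplus\f r_k$. Put $b:=-(D\nu)_k$. The flow $e^{tw}$ fixes $D_{k-1}$, and it moves the $k$-th component $\Psi(t)$ by
$$\dot\Psi=\sigma\Psi+b,\qquad\Psi(0)=\Phi^0+n.$$
At $t=0$ we have $\dot\Psi=\sigma n+b$ and $\ddot\Psi=\sigma\dot\Psi$. The operator $\sigma$ is self-adjoint, and $\sigma n\in N$ is orthogonal to $b$. Therefore
$$\re\lan\mathcal L_{kk}w,w\ran=\frac{d^2}{dt^2}\Big|_{t=0}\frac12\|\Psi\|^2=\|\sigma n+b\|^2+\re\lan\sigma n+b,\sigma n\ran=2\|\sigma n\|^2+\|b\|^2.$$
If this is zero, then $b=0$, and so $\nu=0$. Also $\sigma n=0$, so $\sigma\in i\f c_k\cap\f q_k=0$. This proves injectivity.

\smallskip
{\sc Step 5}: \emph{Existence and local uniqueness.}
By Steps 3 and 4, the derivative of $\mathcal F$ in $w$ is invertible at $(0,0)$. The implicit function theorem gives, for small $\eps$, a unique small zero $w_\eps$, and $w_\eps\to0$ in $W^l$. By \eqref{eq:equiv} and Lemma \ref{lem:reg}, the metric $h_\eps=\K e^{w_\eps}$ is a smooth solution of \eqref{eq:hymh}.

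The argument applies to every larger $l$, with the same slice. By uniqueness, it gives the same $w_\eps$ once $\eps$ is small. So $h_\eps\to h_0$ in $C^\infty$.

By \eqref{eq:slice} and the inverse function theorem, every $g\in\G^l$ near $1$ has the form $\kappa e^we^a$, with $\kappa$ unitary, $w\in W^l$ small and $a\in\f b$. Here $e^a$ is an automorphism of $E$. If $g\cdot D$ solves \eqref{eq:hymh}, then so does $e^w\cdot D$, and hence $w=w_\eps$. Thus the metric $\K g$ differs from $h_\eps$ by an automorphism.
\end{proof}

The last assertions of Theorem \ref{thm:weak} follow. By (a), (b) and Theorem \ref{thm:main}, a convergent family exists exactly when $E$ is $\theta$-polystable. Two convergent families have canonical limits, which we may assume equal after applying an automorphism. The local uniqueness in (a) then applies.

\section{Fixed coupling}\label{sec:fail}

\subsection{The Heisenberg group}

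\begin{proof}[Proof of Theorem \ref{thm:fail}(a)]
Here $L=K=1$. We use the standard product on $\f u$, and write
$$\Phi=(a\,e_{12}+b\,e_{23}+\gamma\,e_{13})\,d\bar z.$$
For $\nu=p\,e_{12}+q\,e_{23}+r\,e_{13}$, equation \eqref{eq:weakform} reads
$$\re\int_X\big(p_{\bar z}\,\bar a+q_{\bar z}\,\bar b+\eps(r_{\bar z}+aq-bp)\,\bar\gamma\big)=0.$$
So \eqref{eq:hymh} is the system
$$a_z=-\eps\,\bar b\gamma,\qquad b_z=\eps\,\bar a\gamma,\qquad\gamma_z=0.$$
Let $f:=\exp(2\pi i\re z)$, so that $f_z=f_{\bar z}=\pi if$. For $t>0$, put $\gamma_0:=-i(\pi/\eps+t^2/\pi)$. Both
$$(a,b,\gamma)=(0,0,\gamma_0)\qquad\text{and}\qquad(a,b,\gamma)=(tf,\ t\bar f,\ -\pi i/\eps)$$
solve the system.

The gauge transformation $1+p\,e_{12}+q\,e_{23}$ carries $(0,0,\gamma_0)$ to $(-p_{\bar z},-q_{\bar z},\gamma_0+p_{\bar z}q)$. With $p=itf/\pi$ and $q=-it\bar f/\pi$, this is the second solution. The two pairs therefore represent the same bundle. They are distinct and $\K$ is trivial, so the two metrics do not differ by an automorphism.
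\end{proof}

\subsection{The vortex equation}
Let $G\supset H$ be reductive. Let $G$ act on a Hermitian vector space $Y$, with a maximal compact subgroup acting unitarily. Suppose that $H$ is the stabilizer of a point of $\mathbb P(Y)$; such a representation exists by Chevalley's theorem.

An $H$-bundle $E$ gives a $G$-bundle $E_G$, together with a holomorphic section $[v]$ of the associated bundle with fibre $G/H\subset\mathbb P(Y)$. The \emph{vortex equation} of \cite{Mu,LT}, for a metric on $E_G$ with curvature $F$, is
\begin{equation}\label{eq:vortex}
i\Lambda F+\tau\mu([v])=c',\qquad(\mu([v]),\xi)=\frac{\lan\xi v,v\ran}{|v|^2},
\end{equation}
where $\tau>0$ and $c'$ is central.

\begin{proof}[Proof of Theorem \ref{thm:fail}(b)]
The bundle $E(\f u)$ is a holomorphic subbundle of $\ad E_G$. Its fibre at $x$ is the Lie algebra of the unipotent radical of the stabilizer of $[v(x)]$. Let $e_1,\dots,e_r$ be an orthonormal basis of this fibre, and normalize $|v|=1$.

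Each $e_j$ is nilpotent and preserves the line $[v]$, so $e_jv=0$. We claim that $e_j^*v\ne0$. Otherwise $e_j^*$ lies in the stabilizer, so $[e_j,e_j^*]$ lies in the fibre of $E(\f u)$. It is then both nilpotent and Hermitian, hence zero. So $e_j$ is normal and nilpotent, which is impossible.

Curvature decreases in holomorphic subbundles. Up to a positive normalizing factor, we get
$$\deg E(\f u)\le\int_X\sum_j\lan[i\Lambda F,e_j],e_j\ran=-\tau\int_X\sum_j\big(\mu([v]),[e_j,e_j^*]\big)=-\tau\int_X\sum_j|e_j^*v|^2<0.$$
If $L$ is semisimple or trivial, then $H$ has no non-trivial characters. So $\det E(\f u)$ is trivial, and there is no solution.
\end{proof}

\appendix
\section{Regularity of solutions}

\begin{lemma}\label{lem:reg}
Let $D$ be a smooth pair, $\eps>0$ and $l>\dim_\C X+2$. Suppose that $g=\kappa e^\xi u\in\G^l$, and that $g\cdot D$ solves \eqref{eq:hymh}. Then $\xi$ and $u$ are smooth.
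\end{lemma}

\begin{proof}
By unitary invariance we may take $\kappa=1$. The pair $g\cdot D=\db_{A'}+\Phi'$ is given by
$$\Ad_{e^{-\xi}}F_{A'}=F_A+\db_A(e^{-2\xi}\partial_Ae^{2\xi}),\qquad\Phi'=\Ad_{e^\xi}\big(\Ad_u\Phi-(\db_Au)u^{-1}\big).$$
Put $\nu:=\log u$. In the first equation of \eqref{eq:hymh}, second derivatives occur only through $d_A^*d_A\xi$. In the second, they occur only through $\db_A^*\db_A\nu$. In each case the coefficient is an invertible linear map, built from the differential of the exponential map and the adjoint action, and it depends smoothly on $(\xi,\nu)$.

So $(\xi,\nu)$ satisfies a system of the form
$$d_A^*d_A(\xi,\nu)=Q(x,\xi,\nu,d_A\xi,d_A\nu)$$
with $Q$ smooth. The right side has Sobolev class $l-1$. Elliptic regularity shows that $(\xi,\nu)$ has class $l+1$, and iterating proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} L. \'Alvarez-C\'onsul and O. Garc\'ia-Prada, \emph{Dimensional reduction, $SL(2,\C)$-equivariant bundles and stable holomorphic chains}, Internat. J. Math. 12 (2001), 159--201.

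\bibitem{AB} B. Anchouche and I. Biswas, \emph{Einstein--Hermitian connections on polystable principal bundles over a compact K\"ahler manifold}, Amer. J. Math. 123 (2001), 207--228.

\bibitem{BK} G. B\'erczi and F. Kirwan, \emph{Moment maps and cohomology of non-reductive quotients}, Invent. Math. 235 (2024), 1--79.

\bibitem{BG} S. Bradlow and O. Garc\'ia-Prada, \emph{Higher cohomology triples and holomorphic extensions}, Comm. Anal. Geom. 3 (1995), 421--463.

\bibitem{DUW} G. Daskalopoulos, K. Uhlenbeck and R. Wentworth, \emph{Moduli of extensions of holomorphic bundles on K\"ahler manifolds}, Comm. Anal. Geom. 3 (1995), 479--522.

\bibitem{Do} S. K. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.

\bibitem{GR} O. Garc\'ia-Prada and D. Ruiz-Cases, \emph{Bundles with non-reductive structure group and Hitchin--Kobayashi correspondence}, arXiv:2612.35430 (2026).

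\bibitem{GM} W. Goldman and J. Millson, \emph{The homotopy invariance of the Kuranishi space}, Illinois J. Math. 34 (1990), 337--367.

\bibitem{GP} G.-M. Greuel and G. Pfister, \emph{Geometric quotients of unipotent group actions}, Proc. London Math. Soc. 67 (1993), 75--105.

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{King} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{Le} N. C. Leung, \emph{Einstein type metrics and stability on vector bundles}, J. Differential Geom. 45 (1997), 514--546.

\bibitem{LT} M. L\"ubke and A. Teleman, \emph{The universal Kobayashi--Hitchin correspondence on Hermitian manifolds}, Mem. Amer. Math. Soc. 183 (2006), no. 863.

\bibitem{Mu} I. Mundet i Riera, \emph{A Hitchin--Kobayashi correspondence for K\"ahler fibrations}, J. Reine Angew. Math. 528 (2000), 41--80.

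\bibitem{RS} A. Ramanathan and S. Subramanian, \emph{Einstein--Hermitian connections on principal bundles and stability}, J. Reine Angew. Math. 390 (1988), 21--31.

\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

\end{thebibliography}

\end{document}
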